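\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\sL}{\mathscr L}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title[Ergodicity for Hamiltonian lattices with non-local collisions]{Exponential ergodicity, uniformly in the volume, for Hamiltonian lattices with state-dependent and non-local collisions}
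\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an anharmonic lattice on $\Z^d$ in which each particle has its velocity resampled at its own random collision times. Assuming a uniform logarithmic Sobolev inequality for the Gibbs measures, we prove exponential contraction in a Wasserstein distance, with constants independent of the number of particles. The collision frequency may be arbitrarily low, and neither friction nor diffusion is required. The result holds out of equilibrium, where the invariant measure is unknown: it allows weakly state-dependent rates, weak damping, nearly Maxwellian collision laws and a slowly varying temperature. As a consequence, the infinite system has a unique tempered steady state, which attracts every tempered configuration exponentially fast and has exponentially decaying correlations. The proof couples two copies of the process through a common noisy observation, and controls this coupling by a localized multiscale entropy.
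\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In the thermostat of Andersen \cite{An}, particles follow Newton's equations, and each of them occasionally receives a new random velocity. The resulting piecewise deterministic Markov process is a standard tool of molecular dynamics and the ancestor of randomized Hamiltonian Monte Carlo. In a fixed dimension, its exponential ergodicity was established in \cite{EL,BS}. Bao and Wang \cite{BW} treated damped dynamics with state-dependent collision rates and non-Gaussian collision laws, for which there is no formula for the invariant measure.

Since these are models of many particles, the basic question is whether the convergence is uniform in their number. The known coupling proofs of this need frequent collisions or large friction, so that the thermostat overcomes the instability of the Hamiltonian flow \cite{BE,Sch}. The hypocoercive estimates of \cite{LW,Lu1,MW} have no such restriction, but they use the explicit Gibbs measure. Our aim is to dispense with both requirements for lattice systems.

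Let $|k|$ be the $\ell^1$-norm of $k\in\Z^d$ and $N(k)=\{j:|j-k|\le1\}$. For a finite set $\Lambda\subset\Z^d$, a configuration is $z=(z_k)_{k\in\Lambda}$ with $z_k=(x_k,v_k)\in\R^n\times\R^n$. Unless other boundary values are specified, $z_j=0$ for $j\notin\Lambda$. The potential energy is
\[
U(x)=U_\Lambda(x)=\sum_{k\in\Lambda}U_0(x_k)+\sum_{\{j,k\}}U_1(x_j-x_k),
\]
where the second sum is over the nearest-neighbour edges meeting $\Lambda$. We consider the Markov semigroup $P_t^\Lambda$ with generator
\begin{equation}\label{gen}
\begin{split}
\sL f(z)&=\sum_{k\in\Lambda}\big(v_k\cdot\nabla_{x_k}f-\nabla_kU\cdot\nabla_{v_k}f\big)-\gamma\sum_{k\in\Lambda}v_k\cdot\nabla_{v_k}f+\sum_{k\in\Lambda}J_k(z)\,(Q_kf-f)(z)\\
&=:\sL_1f(z)+\sL_2f(z)+\sL_3f(z).
\end{split}
\end{equation}
Here $\gamma\ge0$, and the Markov kernel $Q_k$ replaces $v_k$ by an independent sample from a density $\varphi_k$. Thus every site carries an operator of the form studied in \cite{BW}. Write $\cM_\theta=N(0,\theta I_n)$. Andersen dynamics is the case $\gamma=0$, $J_k\equiv\lambda$, $\varphi_k=\cM_\theta$.

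\subsection{Main results}
Let $\Ent(\cdot|\cdot)$ denote relative entropy. A probability measure $m$ satisfies LSI$(K)$ if $\Ent(\nu|m)\le K\int|\nabla\log(\dd\nu/\dd m)|^2\,\dd\nu$ for all $\nu$. Fix positive constants $a_0,K,\lambda_J$, $\lambda_1\le\lambda_2$ and $\theta_-\le\theta_+$. On the potentials we impose the following.
\begin{itemize}
\item[$({\bf H_0})$] \emph{$U_0$ and $U_1$ are smooth, their derivatives of each order $\ge2$ are bounded, $U_1$ is even, and}
\[
x\cdot\nabla U_0(x)\ge a_0|x|^2-K,\qquad x\cdot\nabla U_1(x)\ge-K(1+|x|).
\]
\item[$({\bf H_1})$] \emph{For all $\theta\in[\theta_-,\theta_+]$, all finite $A\subset\Z^d$ and all boundary values $(x_j)_{j\notin A}$, the probability measure proportional to $\e^{-U_A(x)/\theta}\prod_{k\in A}\dd x_k$ satisfies {\rm LSI}$(K)$.}
\end{itemize}
Assumption $({\bf H_1})$ is the usual strong mixing condition for unbounded spins; see \cite{Ze,Yo}. It does not involve the dynamics. On the collisions we impose, for all $k\in\Z^d$:
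\begin{itemize}
\item[$({\bf A_1})$] \emph{$J_k$ is a smooth function of $(z_j)_{j\in N(k)}$ with bounded derivatives, $\lambda_1\le J_k\le\lambda_2$, and}
\[
|J_k(z)-J_k(z')|\le\frac{\lambda_J}{1+|v_k|\wedge|v_k'|}\sum_{j\in N(k)}|z_j-z_j'|.
\]
\item[$({\bf A_2})$] \emph{$\varphi_k$ is a Schwartz function and $\int(|u|^2+|\nabla\log\varphi_k(u)|^2)\varphi_k(u)\,\dd u\le K$.}
\end{itemize}
The departure from equilibrium is measured \emph{per site} by a number $\delta>0$:
\begin{itemize}
\item[$({\bf B}_\delta)$] \emph{There are temperatures $\theta_k\in[\theta_-,\theta_+]$ such that, for all $k$ and $j\in N(k)$,}
\[
\gamma\le\delta,\qquad\sup J_k-\inf J_k\le\delta,\qquad\Ent(\varphi_k|\cM_{\theta_k})\le\delta,\qquad|\theta_j-\theta_k|\le\delta.
\]
\end{itemize}
We refer to $d,n,U_0,U_1,a_0,K,\lambda_J,\lambda_1,\lambda_2,\theta_\pm$ as the \emph{data}.

For $\beta\in(0,1/4]$ and $L\ge1$, define the local Lyapunov functions
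\[
\W_k(z)=1+\sum_j\e^{-|j-k|/L}|z_j|^2.
\]
Let $[f]$ be the least constant such that, whenever $z$ and $z'$ differ at a single site $k$,
\[
|f(z)-f(z')|\le[f]\,|z_k-z_k'|^\beta\big(\W_k(z)+\W_k(z')\big)^{1/4}.
\]
Then $[f]$ is the Lipschitz constant of $f$ for the metric $\rho(z,z')=\sup_{[g]\le1}(g(z)-g(z'))$. Changing one site at a time shows that
\begin{equation}\label{rho}
\sum_k|z_k-z_k'|^\beta\le\rho(z,z')\le2\sum_k|z_k-z_k'|^\beta\big(\W_k(z)+\W_k(z')\big)^{1/4}.
\end{equation}
Let $W_\rho$ be the $L^1$-Wasserstein distance associated with $\rho$.

\begin{theorem}\label{main}
Assume $({\bf H_0})$, $({\bf H_1})$, $({\bf A_1})$ and $({\bf A_2})$. There are positive constants $\delta_0,\beta,L,c,C$, depending only on the data, with the following property. If $({\bf B}_\delta)$ holds for some $\delta\le\delta_0$, then for every finite $\Lambda$, all $t\ge0$, all $f$, and all probability measures $\nu,\nu'$ with finite second moments,
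\begin{equation}\label{contr}
[P_t^\Lambda f]\le C\e^{-ct}[f],\qquad W_\rho(\nu P_t^\Lambda,\nu'P_t^\Lambda)\le C\e^{-ct}\,W_\rho(\nu,\nu').
\end{equation}
\end{theorem}

Let $\mathcal X$ be the set of tempered configurations on $\Z^d$, that is, those with $|z_k|$ of at most polynomial growth in $|k|$. For finite $A\subset\Z^d$, let $\mathcal F_A$ be the set of functions with $|f(z)-f(z')|\le\sum_{i\in A}(|z_i-z_i'|\wedge1)$.

\begin{theorem}\label{inf}
Under the assumptions of Theorem $\ref{main}$, $P_t^\Lambda$ converges as $\Lambda\uparrow\Z^d$ to a Markov semigroup $P_t$ on $\mathcal X$, and $P_t$ has exactly one invariant probability measure $\pi$. For constants $c,C>0$ depending only on the data, and all $f\in\mathcal F_A$, $g\in\mathcal F_{A'}$, $z\in\mathcal X$, $t\ge0$ and $o\in\Z^d$,
\begin{align}
|P_tf(z)-\pi(f)|&\le C\e^{-ct}\sum_{i\in A}\sum_k\e^{-c|k-i|}(1+|z_k|),\label{i1}\\
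|\pi(fg)-\pi(f)\pi(g)|&\le C(|A|+|A'|)^2\,\e^{-c\,{\rm dist}(A,A')},\label{i2}\\
|\pi(f)-\mu_{\theta_o}(f)|&\le C\delta^c\sum_{i\in A}(1+|i-o|).\label{i3}
\end{align}
Here $\mu_\theta$ is the infinite-volume limit of the Gibbs measures at temperature $\theta$. The bound \eqref{i1} also holds for each $P_t^\Lambda$ and its unique invariant probability measure.
\end{theorem}

\begin{example}\label{ex}
Let $U_0$ be uniformly convex and $U_1$ be convex and even, both smooth with bounded derivatives of each order $\ge2$. Take any $\lambda>0$ and any Lipschitz profile $\vartheta:\R^d\to[\theta_-,\theta_+]$, where $\theta_+/\theta_-$ is arbitrary. Put
\[
J_k(z)=\lambda+\vv\,\frac{F\big((z_{k+j})_{|j|\le1}\big)}{\sqrt{1+|v_k|^2}},\qquad\varphi_k=(1-\vv)\cM_{\vartheta(k/N)}+\vv\varphi,
\]
with $F\in C_b^\infty$ and $\varphi$ a Schwartz probability density. Both theorems apply for all small $\vv,\gamma\ge0$ and all large $N$, with constants independent of $\vv,\gamma,N$. The same holds for harmonically coupled multi-well oscillators in one dimension, at any coupling strength, and for weakly coupled ones in any dimension; see Section \ref{S5}.
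\end{example}

\subsection{Comments}
We compare these results with the closest earlier work.
\begin{itemize}
\item[(i)] Bou-Rabee and Eberle \cite{BE} proved dimension-free Wasserstein contraction for Andersen dynamics with frequent collisions, for strongly convex potentials and for weak interactions on a torus. Already for Andersen dynamics, Theorem \ref{main} removes the condition on the frequency, and it replaces convexity or weak interaction by $({\bf H_1})$. Some condition of this kind is needed, because the uniqueness in Theorem \ref{inf} rules out coexisting phases.

\item[(ii)] The theorem of \cite{BW} concerns a fixed dimension and requires a friction that is large compared with the potential. We allow $\gamma=0$ and infinitely many particles. In return, the perturbation of each site must be small, our coefficients are smooth, and $({\bf A_1})$ is stronger than a plain Lipschitz condition at large speeds. So our result does not contain theirs.

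\item[(iii)] Lu \cite{Lu1} and Monmarch\'e and Wang \cite{MW} obtained sharp entropy decay for Langevin dynamics and randomized Hamiltonian Monte Carlo with convex or nearly convex potentials. Such global estimates do not give \eqref{contr}. Started from a point, our finite system has an atom, hence infinite relative entropy, at all times. Also, a perturbation of size $\delta$ per site has total size $\delta|\Lambda|$. On the other hand, we make no attempt to find sharp rates.

\item[(iv)] Crystals with a heat bath at each site were studied in \cite{BLLO} through entropy production. For boundary-driven, weakly anharmonic chains, quantitative convergence is obtained in \cite{Lu2} from a pathwise contraction. Stability of exponential ergodicity under non-reversible perturbations was proved for attractive spin-flip systems in \cite{CD}. Such stability is not a formal consequence of rapid mixing, as the quantum counterexamples in \cite{MRSCT} show. We know of no earlier proof of volume-uniform exponential ergodicity for strongly anharmonic lattices out of equilibrium with an arbitrarily weak thermostat.
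\end{itemize}

The idea of the proof is as follows. Fix the site where two initial states differ. Observe the system through Gaussian noise whose variance is $\e^r$ at this site and decays exponentially away from it. Let $\cE_r$ be the relative entropy that the observation fails to detect. If $\cE_r$ is small for both copies, they can be coupled through a common observation, however far from equilibrium the distant sites are. We prove a differential inequality for $\int\e^{-\alpha r}\cE_r\,\dd r$. The Hamiltonian flow only moves entropy between scales, which costs little when $\alpha$ is small. The collisions destroy entropy at all scales. This is why no lower threshold on the collision frequency appears.

Several ingredients are borrowed. Gaussian observations and their conditional laws come from stochastic localization and the Polchinski flow \cite{CE,BBD}. Correlating the noise in position and velocity imitates Villani's twisted Fisher information \cite{Vi}. The use of an LSI together with finite speed of propagation goes back to Stroock and Zegarlinski; see \cite{Ze}. The final division into three cases follows the weak Harris theorem \cite{HMS}.

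Section \ref{S2} introduces the synchronous coupling and the observations. Section \ref{S3} establishes the entropy estimate, and Section \ref{S4} proves both theorems. In Section \ref{S5} we verify the assumptions in examples.

\section{Synchronous coupling and noisy observations}\label{S2}

From now on, all five assumptions hold, with $\delta\le1\wedge(\lambda_1/2)$. Until the proof of Theorem \ref{inf}, we fix $\Lambda$ and write $P_t=P_t^\Lambda$. Constants $c,C$ depend only on the data. Constants $C'$ may also depend on the auxiliary parameters $\alpha,\beta,\tau,\ell,L$. No constant depends on $\Lambda$, $\delta$, time or the initial law.

\subsection{Two a priori estimates}

\begin{lemma}\label{lyap}
There are $L_*\ge1$ and $c_0>0$, depending only on the data, such that for $L\ge L_*$, $i\in\Z^d$ and $\omega_k=\e^{-|k-i|/L}$,
\begin{equation}\label{diss}
\sum_{k\in\Lambda}\omega_k\,x_k\cdot\nabla_kU\ge\frac{a_0}2\sum_{k\in\Lambda}\omega_k|x_k|^2-C',
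\end{equation}
and $P_t\W_i\le C'(\e^{-c_0t}\W_i+1)$.
\end{lemma}

\begin{proof}
On an edge, $|\omega_j-\omega_k|\le C\omega_k/L$. The edge contributes to the left side of \eqref{diss} the amount
\[
(\omega_jx_j-\omega_kx_k)\cdot\nabla U_1(x_j-x_k)\ge-K\omega_k(1+|x_j-x_k|)-CL^{-1}\omega_k|x_j||x_j-x_k|.
\]
So \eqref{diss} follows from $({\bf H_0})$ for large $L$. Next, let
\[
G=\sum_{k\in\Lambda}\omega_k\Big(\frac{|v_k|^2}2+U_0(x_k)+\vv x_k\cdot v_k\Big)+\sum_{\{j,k\}}\frac{\omega_j+\omega_k}2U_1(x_j-x_k).
\]
By $({\bf H_0})$, $U_0(x)\ge a_0|x|^2/4-C$ and $U_1(x)\ge-C(1+|x|)$. Hence $c\W_i-C'\le G\le C\W_i+C'$ for small $\vv$. The energy currents across the edges contribute at most $C\W_i/L$ to $\sL G$, so
\[
\sL G\le\frac CL\W_i+\sum_{k\in\Lambda}\omega_k\Big(C-\frac{\lambda_1}2|v_k|^2+\vv|v_k|^2-\vv x_k\cdot\nabla_kU+C\vv|x_k|(1+|v_k|)\Big).
\]
Use \eqref{diss}, and take first $\vv$ small and then $L_*$ large. This gives $\sL G\le-c_0G+C'$, and Gronwall's lemma concludes.
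\end{proof}

Attach to each site $k$ an independent Poisson process of marks $(t,s,u)\in\R_+\times[0,\lambda_2]\times\R^n$ with intensity $\dd t\,\dd s\,\varphi_k(u)\dd u$. At a mark, $v_k$ is replaced by $u$ if $s\le J_k(Z(t-))$. This constructs the process. Two copies driven by the same marks are \emph{synchronously coupled}.

\begin{lemma}\label{speed}
There is $C_0\ge1$, depending only on the data, such that under the synchronous coupling $\eta_k(t)=\E|Z_k(t)-Z_k'(t)|$ satisfies
\[
\eta_k(t)\le\e^{C_0t}\sum_j\e^{-|j-k|}\eta_j(0).
\]
\end{lemma}

\begin{proof}
A mark accepted by both copies does not increase $|z_k-z_k'|$. A mark accepted by only one increases it by at most $|u|+|v_k|\wedge|v_k'|$, and such marks occur at rate $|J_k(z)-J_k(z')|$. By $({\bf H_0})$, $({\bf A_1})$ and $({\bf A_2})$,
\begin{equation}\label{gron}
\eta_j(t)\le\eta_j(0)+C\int_0^t\sum_{i\in N(j)}\eta_i(s)\,\dd s.
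\end{equation}
Multiply by $\e^{-|j-k|}$, sum over $j$, and apply Gronwall's lemma.
\end{proof}

\subsection{Noisy observations}
We use the following standard facts; see \cite{BGL} for the first two.
\begin{itemize}
\item[(F1)] A density $\e^{-V}$ with $\nabla^2V\ge c>0$ satisfies LSI$(1/(2c))$. The LSI is preserved by products, and by Lipschitz maps up to the square of the Lipschitz constant.
\item[(F2)] LSI$(K)$ for $m$ implies Poincar\'e's inequality ${\rm Var}_m(f)\le2K\,m(|\nabla f|^2)$, Talagrand's inequality $W_2^2(\nu,m)\le4K\Ent(\nu|m)$, and Herbst's bound $\log m(\e^{f-m(f)})\le K\,{\rm Lip}(f)^2$.
\item[(F3)] Suppose that under $\e^{-V(w_1,w_2)}$ the marginal of $w_1$ and all conditional laws of $w_2$ given $w_1$ satisfy LSI$(K_1)$, and $\|\nabla_1\nabla_2V\|_{\rm op}\le K_2$. Then $\e^{-V}$ satisfies an LSI whose constant depends only on $K_1,K_2$ \cite[Theorem 2]{OR}.
\item[(F4)] If two families of densities $\nu_s,m_s$ solve continuity equations with velocity fields $b_s,\tilde b_s$, then integration by parts gives $\frac{\dd}{\dd s}\Ent(\nu_s|m_s)=\int\nabla\log(\nu_s/m_s)\cdot(b_s-\tilde b_s)\,\dd\nu_s$.
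\end{itemize}

In the rest of this section and in Section \ref{S3}, the temperature at the origin is $\theta_0=1$. Let $\cH=U+|v|^2/2$ and $\mu\propto\e^{-\cH}$. The measure $\mu$ is only a reference measure; in general it is not invariant.

Call a probability measure \emph{regular} if its density is a Schwartz function bounded below by a multiple of some Gaussian density. If $\nu$ is regular, then $\nu P_t$ is regular, locally uniformly in $t$, and is $C^1$ in $t$ as a Schwartz function. Indeed, the flow has bounded derivatives of all orders $\ge1$, and the forward collision operator is bounded on every polynomially weighted space $W^{p,1}$. The lower bound comes from the event that no collision occurs. Marginals, invertible linear images and Gaussian convolutions of regular measures are regular. Their log-densities grow at most quadratically and their Fisher informations are finite. This justifies the differentiations and integrations by parts below.

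Fix $\alpha\in(0,1/12]$, $\ell\ge1$, $L\ge L_*\vee(2\ell/\alpha)$ and $\tau\in(0,\tau_*]$, where $\tau_*<1$ is sufficiently small in terms of the data. For $r\in\R$, put
\[
r_k=|k|/\ell,\qquad\sigma_k=\sigma_k(r)=\e^{r-r_k},\qquad O_r=\{k\in\Lambda:r<r_k\}.
\]
The sites of $O_r$, that is, those with $\sigma_k<1$, are \emph{observed}. Let $Z=(x,v)$ be a random configuration, and let $B_k,B_k'$ be Brownian motions in $\R^n$, independent of each other and of $Z$. The observation at level $r$ is $Y=Y^r=(Y_k)_{k\in O_r}$, where
\begin{equation}\label{obs}
Y_k=(y_k^x,y_k^v)=\big(x_k+\tau B_k(\sigma_k),\ v_k+B_k(\sigma_k)+B_k'(\sigma_k)\big).
\end{equation}
The noise has covariance $\sigma_k\Sigma$ with $\Sigma=\left(\begin{smallmatrix}\tau^2&\tau\\ \tau&2\end{smallmatrix}\right)\otimes I_n$. For $r'<r$, the sequence $Z\to Y^{r'}\to Y^r$ is a Markov chain.

Let $\nu$ be regular. When $Z\sim\nu$, we write $\nu_Y$ for the law of $Y$ and $\nu^y$ for the law of $Z$ given $Y=y$. Expectations without a subscript refer to $Z\sim\nu$. Set
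\[
S_k^\nu=\nabla_{y_k}\log\nu_Y,\qquad\xi_k=(\xi_k^x,\xi_k^v)=S_k^\nu-S_k^\mu,\qquad\Delta g=\nu^Y(g)-\mu^Y(g).
\]
Differentiating the Gaussian kernel gives, for $k\in O_r$,
\begin{equation}\label{tweedie}
\nu^Y(z_k)=Y_k+\sigma_k\Sigma S_k^\nu,\qquad\Delta v_k=\sigma_k(\tau\xi_k^x+2\xi_k^v),\qquad S_k^\mu=-\mu^Y(\nabla_{z_k}\cH).
\end{equation}
The undetected entropy is
\begin{equation}\label{Er}
\cE_r(\nu)=\Ent(\nu|\mu)-\Ent(\nu_Y|\mu_Y)=\E\Ent(\nu^Y|\mu^Y).
\end{equation}
It is nondecreasing in $r$ and may jump at the points $r_k$. Between these points, de Bruijn's identity shows that its derivative is
\[
I(r)=\frac12\sum_{k\in O_r}\sigma_k\,\E\big(|\tau\xi_k^x+\xi_k^v|^2+|\xi_k^v|^2\big).
\]
Finally, write $\langle g\rangle=\alpha\int_\R\e^{-\alpha r}g(r)\,\dd r$ and define
\[
\Phi(\nu)=\langle\cE(\nu)\rangle,\qquad\Psi(\nu)=\int_\R\e^{-\alpha r}I(r)\,\dd r,\qquad m_k=\e^{|k|/L}\nu(\W_0).
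\]

\begin{lemma}\label{post}
Let $\hat z_k=\sigma_k^{-1/2}(x_k/\tau,v_k)$ for $k\in O_r$, and $\hat z_k=z_k$ otherwise. For all $r$ and $y$, the law of $\hat z$ under $\mu^y$ satisfies {\rm LSI}$(C)$. In particular, so does $\mu^y$.
\end{lemma}

\begin{proof}
The potential of $\mu^y$ is $\cH+\frac12\sum_{k\in O_r}(z_k-y_k)\cdot(\sigma_k\Sigma)^{-1}(z_k-y_k)$. In the variable $\hat z_k$, each summand has Hessian $\left(\begin{smallmatrix}2&-1\\-1&1\end{smallmatrix}\right)\otimes I_n\ge1/3$. Let $w_1$ and $w_2$ be the observed and unobserved parts of $\hat z$. By $({\bf H_1})$ and (F1), the law of $w_2$ given $w_1$ satisfies LSI$(C)$. Moreover, $\|\nabla_1\nabla_2\cH\|_{\rm op}\le C\tau$ and $\nabla_1^2\cH\ge-C\tau^2$. By Poincar\'e's inequality, the potential of the marginal of $w_1$ has Hessian at least
\[
\tfrac13+\mu^y(\nabla_1^2\cH\,|\,w_1)-{\rm Cov}_{\mu^y}(\nabla_1\cH\,|\,w_1)\ge\tfrac13-C\tau^2\ge\tfrac14.
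\]
Now apply (F1) and (F3). The map $\hat z\mapsto z$ is $1$-Lipschitz.
\end{proof}

For $r<0$, the lemma gives $\cE_r(\nu)\le C\e^r\int|\nabla\log(\dd\nu/\dd\mu)|^2\dd\nu$. Hence $\Phi(\nu P_t)$ is finite and continuous in $t$.

\begin{lemma}\label{static}
For every regular $\nu$, the following hold.
\begin{itemize}
\item[(a)] For $k\in O_r$: $\ \E|S_k^\mu|^2\le C'm_k$, $\ \E|S_k^\nu|^2\le C'/\sigma_k$, and $\|\nabla^2_{y_k^x}\log\mu_Y\|\le C$.
\item[(b)] For $r'<r$ and $A\subset O_r$: $\ \sum_{k\in A}\E|\xi_k(r)|^2\le2\sum_{k\in A}\E|\xi_k(r')|^2+C(\cE_r-\cE_{r'})$.
\item[(c)] $\Phi\le C\tau^{-2}\Psi$ and $\Phi\le\Psi+C'\nu(\W_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\omega_k=\e^{-|k|/L}$, and put $y_k=0$ for $k\notin O_r$. Integrate the vector field $(\omega_k(z_k-y_k))_k$ by parts against $\mu^y$, and drop the nonnegative contribution of the Gaussian kernel. This gives
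\[
\mu^y\Big(\sum_k\omega_k(z_k-y_k)\cdot\nabla_{z_k}\cH\Big)\le2n\sum_k\omega_k.
\]
By \eqref{diss} and Young's inequality, $\mu^y(\W_0)\le C'(1+\sum_k\omega_k|y_k|^2)$. Since $|\nabla_{z_k}\cH|^2\le C\e^{|k|/L}\W_0$, the first bound follows from the last identity in \eqref{tweedie}. The second follows from the first identity there. For the third, the Hessian equals $-\mu^y(\nabla_k^2U)+{\rm Cov}_{\mu^y}(\nabla_kU)$, which is bounded by Lemma \ref{post} and (F2).

(b) Let $H(y)$ be the relative entropy between the laws of $Y^{r'}$ given $Y^r=y$ under $\nu$ and under $\mu$. By the chain rule, $\E H(Y^r)=\cE_r-\cE_{r'}$. Under either measure, $S_k(r)$ is the conditional expectation of $S_k(r')$ given $Y^r$. Therefore
\[
\xi_k(r)=\E[\xi_k(r')|Y^r]+\chi_k(Y^r),\qquad\chi_k:=\E_\nu[S_k^\mu(r')|Y^r]-\E_\mu[S_k^\mu(r')|Y^r].
\]
Fix $y$ and a vector $w=(w_k)_{k\in O_r}$. The function $w\cdot S^\mu(r')$ is a conditional expectation, under $\mu$, of the $C|w|$-Lipschitz function $-w\cdot\nabla\cH$. By Jensen's inequality, Lemma \ref{post} and Herbst's bound, its centred log-Laplace transform under $\mu$ given $Y^r=y$ is at most $C|w|^2$. The entropy inequality now gives $w\cdot\chi(y)\le C|w|^2+H(y)$. Optimizing over $w$ yields $\sum_k|\chi_k(y)|^2\le CH(y)$, and (b) follows.

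(c) Let $r'=r-1$, and work under $\mu$ given $Y^r=y$. Given also $Z=z$, the vectors $Y_k^{r'}$ are independent Gaussians with covariance at most $\sigma_k(r')\Sigma$. Their mean is $z_k+\e^{-1}(y_k-z_k)$ if $k\in O_r$. It is $z_k$ if $k\in O_{r'}\setminus O_r$, and then $\sigma_k(r')\ge\e^{-1}$. So $(Y_k^{r'}/\sqrt{\sigma_k(r')})_k$ is a $C$-Lipschitz image of $\hat z$ and independent standard Gaussians, and it satisfies LSI$(C)$. The corresponding conditional law under $\nu$ has relative density proportional to $\dd\nu_{Y^{r'}}/\dd\mu_{Y^{r'}}$. Hence
\[
\cE_{r'+1}-\cE_{r'}\le C\sum_{k\in O_{r'}}\sigma_k(r')\,\E|\xi_k(r')|^2\le C\tau^{-2}I(r').
\]
Integrated against $\e^{-\alpha r'}\dd r'$, the left side gives $(\e^\alpha-1)\Phi/\alpha\ge\Phi$. This is the first bound.

The same argument, applied to the coordinates discarded at a jump point $r$, gives
\[
\cE_r-\cE_{r-}\le C\sum_{k:\,r_k=r}\E|\xi_k(r-)|^2\le C'\sum_{k:\,r_k=r}m_k,
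\]
by (a). Since $\Phi=\int\e^{-\alpha r}\dd\cE_r$ and $L\ge2\ell/\alpha$, we get $\Phi-\Psi\le C'\sum_k\e^{-\alpha r_k}m_k\le C'\nu(\W_0)$.
\end{proof}

\section{The entropy estimate}\label{S3}

For regular $\nu$, let $\partial_i\cE_r$ be the derivative of $\cE_r$ at $\nu$ in the direction $\sL_i^*\nu$. Thus $\partial_i\cE_r=(\sL_i^*\nu)(F)$, where
\begin{equation}\label{F}
F(z)=\log\frac{\dd\nu}{\dd\mu}(z)-\E\Big[\log\frac{\dd\nu_Y}{\dd\mu_Y}(Y)\,\Big|\,Z=z\Big].
\end{equation}

We first describe the effect of one collision. Fix $k$, and write $Z^-$ for $Z$ without $v_k$, and $Y^-$ for $Y$ without $y_k^v$. For a probability measure $\pi$ and random variables $X,X'$, let $\Ent_\pi(X\,\|\,X')$ be the relative entropy between the conditional laws of $X$ given $X'$ under $Z\sim\pi$ and under $Z\sim\mu$, averaged under $\pi$. Define
\[
R_k(\pi)=\Ent_\pi(v_k\,\|\,Z^-)-\Ent_\pi(y_k^v\,\|\,Y^-),
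\]
where the last term is $0$ if $k\notin O_r$. By the chain rule, $\cE_r(\pi)-R_k(\pi)$ depends only on the law of $Z^-$. Consequently
\begin{equation}\label{pivot}
\cE_r(\pi Q_k)-\cE_r(\pi)=R_k(\pi Q_k)-R_k(\pi).
\end{equation}

Let $\nu^{(k)}$ be obtained from $\nu$ by resampling $v_k$ from $\cM_1$. Put
\[
h_k=\Ent(\nu|\nu^{(k)})=\Ent_\nu(v_k\,\|\,Z^-),\qquad h_k(r)=\Ent(\nu_Y|\nu_Y^{(k)}),\qquad D=\sum_{k\in\Lambda}\langle h_k-h_k(\cdot)\rangle.
\]
By data processing, $h_k(r)$ is nonincreasing and at most $h_k$. It vanishes for $r\ge r_k$.

For $k\in O_r$, introduce the coordinates
\[
b=y_k^v,\qquad a=y_k^x-s_*b,\qquad\text{where }s_*=\frac{\tau\sigma_k}{1+2\sigma_k}.
\]
Suppose that $v_k\sim\cM_1$ is independent of $Z^-$, as it is under $\mu$ and $\nu^{(k)}$. Then the Gaussian vectors $b$ and $a-x_k$ are uncorrelated. So $b\sim\cM_{1+2\sigma_k}$ is independent of $a$ and of the observations at all other sites. It follows that
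\begin{equation}\label{lin}
(1+2\sigma_k)S_k^{\pi,v}+\tau\sigma_kS_k^{\pi,x}=-y_k^v\qquad\text{for }\pi\in\{\mu,\nu^{(k)}\}.
\end{equation}
Also, by Lemma \ref{static}(a), under $\mu$ and given the observations at the other sites,
\begin{equation}\label{prod}
(a,b)\text{ has density }g(a)\,\cM_{1+2\sigma_k}(b),\qquad\|\nabla^2\log g\|\le C.
\end{equation}
We set
\[
p_k=\tau\xi_k^x,\qquad q_k=(1+2\sigma_k)\xi_k^v+\sigma_kp_k.
\]
Since $\sigma_k<1$, $I(r)$ is comparable to $\sum_{k\in O_r}\sigma_k\E(|p_k|^2+|q_k|^2)$, with absolute constants.

\begin{lemma}\label{coll}
We have
\begin{equation}\label{Dlow}
\sum_k\e^{-\alpha r_k}h_k\le D,\qquad\int_\R\e^{-\alpha r}\sum_{k\in O_r}\sigma_k\E|q_k|^2\,\dd r\le CD.
\end{equation}
Moreover, for any numbers $\bar\lambda_k\in[\lambda_1/2,\lambda_2]$,
\begin{equation}\label{Rlow}
\sum_k\bar\lambda_k\langle R_k(\nu)\rangle\ge\frac{\lambda_1}2D-C\alpha(D+\Psi).
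\end{equation}
\end{lemma}

\begin{proof}
The first bound holds because $h_k(r)=0$ for $r\ge r_k$. By \eqref{lin}, $q_k$ does not change if $\mu$ is replaced by $\nu^{(k)}$ in the definition of $\xi_k$. So de Bruijn's identity for the pair $(\nu,\nu^{(k)})$, keeping only the term of site $k$, gives $-h_k'(r)\ge c\,\sigma_k\E|q_k|^2$ for almost every $r<r_k$. Hence
\[
h_k-h_k(r)\ge c\int_{-\infty}^{r\wedge r_k}\sigma_k(r')\,\E|q_k(r')|^2\,\dd r',
\]
and Fubini's theorem gives the second bound.

Next let $k\in O_r$. For $0\le s\le s_*$, let $X_s$ consist of $a+sb$ and the observations at the other sites. Put $E(s)=\Ent_\nu(b\,\|\,X_s)$. Then $R_k(\nu)=h_k-E(s_*)$. The conditional law of $b$ given $X_0$ is the same under $\mu$ and $\nu^{(k)}$, so $E(0)\le h_k(r)$.

Write $\Delta_s=\E_\nu[\,\cdot\,|X_s]-\E_\mu[\,\cdot\,|X_s]$. The sum of $E(s)$ and the relative entropy of $X_s$ equals $\Ent(\nu_Y|\mu_Y)$. Thus (F4) gives $E'(s)=-\E[\zeta_s\cdot\Delta_sb]$, where $\zeta_s$ is the gradient of the log-density ratio of $X_s$ in the variable $a+sb$. As the score of a marginal is a conditional expectation of the score,
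\[
\zeta_s=\E[\xi_k^x|X_s]+\Delta_s\big(\nabla\log g(a)\big).
\]
By \eqref{prod}, the law of $b$ given $X_s$ under $\mu$ has a potential with Hessian at least $1/3-C\tau^2\ge1/4$. At fixed $X_s$, the function $\nabla\log g(a)$ is $C$-Lipschitz in $b$. Talagrand's inequality therefore bounds the $L^2$-norms of both $\Delta_sb$ and $\Delta_s(\nabla\log g(a))$ by $C\sqrt{E(s)}$. We obtain
\[
|E'(s)|\le C\sqrt{E(s)}\Big(\tau^{-1}\sqrt{\E|p_k|^2}+\sqrt{E(s)}\Big)\le C\tau^{-1}\big(E(s)+\E|p_k|^2\big).
\]
Since $s_*\le\tau\sigma_k$, Gronwall's lemma yields
\[
R_k(\nu)\ge h_k-h_k(r)-C\sigma_k\big(h_k+\E|p_k|^2\big),\qquad k\in O_r.
\]
For $k\notin O_r$ we have $R_k(\nu)=h_k=h_k-h_k(r)$. Finally, $\langle\sigma_k\mathbf 1_{\{r<r_k\}}\rangle\le2\alpha\e^{-\alpha r_k}$ and $\langle I\rangle=\alpha\Psi$. Together with \eqref{Dlow}, this proves \eqref{Rlow}.
\end{proof}

So the collisions control $q_k$. The next lemma shows that free transport controls $p_k$, and that the forces contribute only a small error.

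\begin{lemma}\label{ham}
If $\ell\ge\tau^{-8}$, then
\[
\langle\partial_1\cE\rangle\le-c\,\frac\alpha\tau\,\Psi+C\,\frac\alpha\tau\,D+C\sqrt\alpha\,\Psi.
\]
\end{lemma}

\begin{proof}
The Hamiltonian flow preserves $\mu$ and $\Ent(\nu|\mu)$. Under it, $\nu_Y$ and $\mu_Y$ solve continuity equations whose velocity fields are the conditional means of $(v_k,-\nabla_kU)_{k\in O_r}$ given $Y$. By (F4),
\begin{equation}\label{flux}
\partial_1\cE_r=-\sum_{k\in O_r}\E[\xi_k^x\cdot\Delta v_k]+\sum_{k\in O_r}\E[\xi_k^v\cdot\Delta\nabla_kU].
\end{equation}
By \eqref{tweedie},
\[
\xi_k^x\cdot\Delta v_k=\frac{\sigma_k}\tau\,\frac{|p_k|^2+2p_k\cdot q_k}{1+2\sigma_k}\ge\frac{\sigma_k}\tau\Big(\frac{|p_k|^2}6-2|q_k|^2\Big).
\]
In view of \eqref{Dlow}, the first term of \eqref{flux} contributes at most $\frac\alpha\tau(-c\Psi+CD)$.

For the second term, Lemma \ref{post} and Talagrand's inequality give a coupling of $\nu^y$ and $\mu^y$ for which the $L^2$-distances $u_j$ between the two copies of $x_j$ satisfy
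\[
\sum_{j\in O_r}\frac{u_j^2}{\tau^2\sigma_j}+\sum_{j\notin O_r}u_j^2\le C\Ent(\nu^y|\mu^y).
\]
We have $|\Delta\nabla_kU|\le C\sum_{j\in N(k)}u_j$, and $\sigma_j\le\e\,\sigma_k$ for $j\in N(k)$. An observed site with an unobserved neighbour in $\Lambda$ satisfies $r<r_k\le r+1/\ell$. So the second term of \eqref{flux} is at most
\begin{equation}\label{force}
C\tau\sqrt{I(r)\cE_r}+C\sqrt{G(r)\cE_r},\qquad G(r):=\sum_{k:\,r<r_k\le r+1/\ell}\E|\xi_k(r)|^2.
\end{equation}
Let $\vv=\ell^{-1/2}\le\tau^4$. Apply Lemma \ref{static}(b) to $G(r)$ and average over $r'\in(r-\vv,r)$. Then integrate over $r$, noting that each site belongs to the sum for a range of $r$ of length $1/\ell$. This gives
\begin{align*}
\int\e^{-\alpha r}G(r)\,\dd r&\le\frac2{\vv\ell}\sum_k\int_{r_k-2}^{r_k}\e^{-\alpha r'}\E|\xi_k(r')|^2\,\dd r'+C\int\e^{-\alpha r}(\cE_r-\cE_{r-\vv})\,\dd r\\
&\le C\vv\tau^{-2}\Psi+C\vv\Phi\le C\tau^2\Psi,
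\end{align*}
where the last step uses Lemma \ref{static}(c). By the Cauchy--Schwarz inequality, the average $\langle\cdot\rangle$ of \eqref{force} is at most $C\tau\sqrt{\alpha\Psi\Phi}\le C\sqrt\alpha\,\Psi$.
\end{proof}

We now account for the departure from equilibrium.

\begin{lemma}\label{pert}
We have
\[
\langle\partial_2\cE\rangle+\langle\partial_3\cE\rangle\le-\frac{\lambda_1}2D+C\alpha(D+\Psi)+C'\sqrt\delta\,\nu(\W_0).
\]
\end{lemma}

\begin{proof}
Put $\bar\sigma_k=\sigma_k\wedge1$ and $\iota_k=\sqrt\delta\,(1+|k|)\,\bar\sigma_k^{1/4}m_k$. Since $\langle\bar\sigma_k^{1/4}\rangle\le2\e^{-\alpha r_k}$ and $L\ge2\ell/\alpha$,
\begin{equation}\label{iota}
\sum_k\langle\iota_k\rangle\le C'\sqrt\delta\,\nu(\W_0).
\end{equation}

\emph{Step 1: damping.} By (F4), with $\mu$ held fixed,
\[
\partial_2\cE_r=\gamma\sum_{k\in\Lambda}(n-\E|v_k|^2)+\gamma\sum_{k\in O_r}\E[\xi_k^v\cdot v_k].
\]
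An unobserved site contributes at most $\gamma n$. For an observed site, \eqref{tweedie} and $\E[S_k^{\nu,v}\cdot y_k^v]=-n$ give
\[
\E[\xi_k^v\cdot v_k]=-n-\E[S_k^{\mu,v}\cdot y_k^v]+\sigma_k\E\big[\xi_k^v\cdot(\tau S_k^{\nu,x}+2S_k^{\nu,v})\big].
\]
By \eqref{lin} and Lemma \ref{static}(a), $-\E[S_k^{\mu,v}\cdot y_k^v]\le\E|v_k|^2+C'\sigma_km_k$. Writing $S^\nu=\xi+S^\mu$, we bound the last term by $C\sigma_k\E(|p_k|^2+|q_k|^2)+C'\sigma_km_k$. As $\gamma\le\delta\le1$,
\begin{equation}\label{damp}
\partial_2\cE_r\le CI(r)+C'\sum_k\iota_k.
\end{equation}

\emph{Step 2: crude bounds on $R_k$.} We claim that every regular $\pi\le2\nu$ satisfies
\begin{equation}\label{crude}
R_k(\pi)\ge-C'\bar\sigma_km_k,\qquad R_k(\pi Q_k)\le C'\iota_k.
\end{equation}
First, $R_k(\pi Q_k)\le\Ent(\varphi_k|\cM_1)$. This is at most $\delta+C|\theta_k-1|\le C\delta(1+|k|)$ by $({\bf B}_\delta)$ and $({\bf A_2})$, and it is also at most $C$. For unobserved $k$, where $R_k\ge0$ and $\bar\sigma_k=1$, the claim follows.

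Let $k\in O_r$, and let $\mathsf H$ denote differential entropy. Under either $\pi$ or $\pi Q_k$,
\begin{equation}\label{split}
R_k=\big[\mathsf H(y_k^v|Y^-)-\mathsf H(v_k|Z^-)\big]+\E\big[\log\mu(y_k^v|Y^-)-\log\cM_1(v_k)\big].
\end{equation}
The first bracket is nonnegative, because further conditioning on $Z^-$ and the noise reduces entropy. Under $\pi Q_k$, it is at most $\mathsf H(\varphi_k*\cM_{2\sigma_k})-\mathsf H(\varphi_k)\le K\sigma_k$, by de Bruijn's identity and $({\bf A_2})$. By \eqref{prod}, the density $\mu(b|Y^-)$ is proportional to $g(y_k^x-s_*b)\cM_{1+2\sigma_k}(b)$. Expanding $\log g$ around $y_k^x$, both here and in the normalizing integral, gives
\[
\big|\log\mu(b|Y^-)-\log\cM_{1+2\sigma_k}(b)\big|\le Cs_*\big(1+|b|^2+|\nabla\log g(y_k^x)|^2\big).
\]
The vector $\nabla\log g(y_k^x)$ is a function of $Y^-$, so it has the same law under $\pi$ and $\pi Q_k$. It differs from $S_k^{\mu,x}$ by at most $C|y_k^v|$. By $\pi\le2\nu$ and Lemma \ref{static}(a), its second moment is at most $C'm_k$. A direct computation also gives
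\[
\big|\E[\log\cM_{1+2\sigma_k}(y_k^v)-\log\cM_1(v_k)]\big|\le C\sigma_k(1+\E|v_k|^2).
\]
So the last term of \eqref{split} has absolute value at most $C'\sigma_km_k$. This proves the first bound in \eqref{crude}, and shows that $R_k(\pi Q_k)\le C'\sigma_km_k$. Taking the geometric mean with the bound $C\delta(1+|k|)$ proves the second.

\emph{Step 3: state-dependent rates.} Write $J_k=\bar\lambda_k+\tilde J_k$ with $\bar\lambda_k=\inf J_k-\delta$, so that $\tilde J_k\in[\delta,2\delta]$. Let $w_k=\nu(\tilde J_k)$ and $\pi_k=\tilde J_k\nu/w_k\le2\nu$. With $F$ as in \eqref{F},
\[
\partial_3\cE_r=\sum_k\Big(\bar\lambda_k(\nu Q_k-\nu)(F)+w_k(\pi_kQ_k-\pi_k)(F)\Big).
\]
Each of the probability measures $\pi$ appearing here satisfies
\[
\cE_r(\pi)-\pi(F)=\Ent(\pi|\nu)-\Ent(\pi_Y|\nu_Y)\ge0.
\]
For $\pi=\nu$ this difference is zero. For $\pi=\pi_k$, put $\hat J_k=\E[\tilde J_k|Y]$. Then, for any function $\psi$ with values in $[\delta,2\delta]$,
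\[
w_k\big(\cE_r(\pi_k)-\pi_k(F)\big)=\E\Big[\tilde J_k\log\frac{\tilde J_k}{\hat J_k}\Big]\le\frac1\delta\,\E(\tilde J_k-\hat J_k)^2\le\E|\tilde J_k-\psi(Y)|.
\]
The right side is at most $\delta$. If all of $N(k)\cap\Lambda$ is observed, the choice $\psi(Y)=\tilde J_k(Y)$ bounds it by $C\sqrt{\sigma_k}$. Otherwise $\bar\sigma_k\ge\e^{-1}$. In both cases it is at most $C\iota_k$. Now \eqref{pivot} and \eqref{crude} yield
\[
\partial_3\cE_r\le-\sum_k\bar\lambda_kR_k(\nu)+C'\sum_k\iota_k.
\]
Combine this with \eqref{Rlow}, \eqref{iota} and \eqref{damp}.
\end{proof}

\begin{proposition}\label{key}
There are $\kappa,c_1>0$ and $\alpha_*\in(0,1/12]$, depending only on the data, with the following property. Let $\alpha\le\alpha_*$, $\tau=\alpha/\kappa$, $\ell\ge\tau^{-8}$ and $L\ge L_*\vee(2\ell/\alpha)$. Then there is $c_2>0$, depending only on the data and $\alpha$, such that for all regular $\nu$ and all $t\ge0$,
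\begin{align}
\Phi(\nu P_t)&\le\e^{-c_1t}\Phi(\nu)+C'\nu(\W_0),\label{fast}\\
\Phi(\nu P_t)&\le\e^{-c_2t}\Phi(\nu)+C'\sqrt\delta\,\nu(\W_0).\label{slow}
\end{align}
\end{proposition}

\begin{proof}
With $\alpha/\tau=\kappa$, Lemmas \ref{ham} and \ref{pert} give
\[
\sum_{i=1}^3\langle\partial_i\cE\rangle\le-(c\kappa-C\sqrt\alpha)\Psi-\Big(\frac{\lambda_1}2-C\kappa-C\alpha\Big)D+C'\sqrt\delta\,\nu(\W_0).
\]
Fix $\kappa$ with $C\kappa\le\lambda_1/4$. Then choose $\alpha_*\le\kappa\tau_*$ so small that $C\alpha_*\le\lambda_1/4$ and $C\sqrt{\alpha_*}\le c_1:=c\kappa/2$. Apply the inequality to $\nu_t=\nu P_t$, integrating first in time for each $r$ and then in $r$. By Lemma \ref{lyap}, for $s\le t$,
\[
\Phi(\nu_t)-\Phi(\nu_s)\le\int_s^t\big(-c_1\Psi(\nu_u)+C'\sqrt\delta\,\nu(\W_0)\big)\,\dd u.
\]
The two bounds of Lemma \ref{static}(c) now give \eqref{fast} and \eqref{slow}, with $c_2=c\,c_1\tau^2$.
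\end{proof}

It is essential below that $c_1$ is independent of $\alpha$, and that $c_2$ is independent of $\ell$ and $L$.

\section{Proofs of Theorems \ref{main} and \ref{inf}}\label{S4}

We fix the parameters in the following order:
\begin{equation}\label{par}
\begin{gathered}
\alpha=\alpha_*\wedge\frac{c_1}{20C_0},\qquad\tau=\frac\alpha\kappa,\qquad\beta=\frac\alpha{16}\wedge\frac{c_0}{8C_0}\wedge\frac{c_2}{60C_0},\\
\ell=\tau^{-8}\vee\beta^{-1},\qquad L=L_*\vee\frac{2\ell}\beta.
\end{gathered}
\end{equation}
Let $[f]\le1$. Suppose that two random configurations satisfy $\E|Z_k-Z_k'|\le\vv\,\e^{-r_k/4}$ for all $k$, and $\E(\W_0(Z)+\W_0(Z'))\le w$. Since $\W_k\le\e^{|k|/L}\W_0$, the bound \eqref{rho} and the inequalities of H\"older and Jensen give
\begin{equation}\label{L2}
\|f(Z)-f(Z')\|_{L^2}\le2\vv^\beta w^{1/4}\sum_k\e^{-\beta r_k/4+|k|/(4L)}\le C'\vv^\beta w^{1/4}.
\end{equation}

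Let $z\ne z'$ differ only at the origin, and suppose that $\theta_0=1$. For $T\ge1$, write
\[
\eta=|z_0-z_0'|,\qquad w=\W_0(z)+\W_0(z'),\qquad\Theta=\e^{C_0T},\qquad\vv=(\eta\wedge1)\Theta^{-2}.
\]
Let $\zeta_k$, $k\in\Lambda$, be independent centred Gaussian vectors with covariance $\vv^2\e^{-r_k/2}I_{2n}$. Denote by $\nu_t$ and $\nu_t'$ the laws at time $t$ of the processes started from $z+\zeta$ and $z'+\zeta$. These laws are regular.

\begin{lemma}\label{couple}
We have $\Phi(\nu_0)+\Phi(\nu_0')\le C'(\vv^{-2\alpha}+w)$. Moreover, for $[f]\le1$ and every $r\in\R$,
\begin{equation}\label{cp}
|P_Tf(z)-P_Tf(z')|\le C'w^{1/4}\Big((\eta/\Theta)^\beta+\sqrt{\mathsf p}\,\big(\sqrt w\,\e^{r/2}+\Theta\eta\big)^\beta\Big),
\end{equation}
where
\[
\mathsf p=\Theta\eta\,\e^{-r/2-\ell r^+/4}+\e^{\alpha r/2}\big(\Phi(\nu_T)+\Phi(\nu_T')\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Under $\nu_0$, the $Y_k$ are independent Gaussians with covariance $\vv^2\e^{-r_k/2}I+\sigma_k\Sigma$. Together with Lemma \ref{static}(a), this gives
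\[
\sigma_k\E|\xi_k|^2\le C'\big(1\wedge(\sigma_k\vv^{-2}\e^{r_k/2})+\sigma_k\e^{|k|/L}w\big).
\]
Integrating against $\e^{-\alpha r}\dd r$ over $r<r_k$ and summing, we get
\[
\Psi(\nu_0)\le C'\sum_k\big(\vv^{-2\alpha}\e^{-\alpha r_k/2}+\e^{-\alpha r_k+|k|/L}w\big)\le C'(\vv^{-2\alpha}+w).
\]
The same holds for $\nu_0'$, and Lemma \ref{static}(c) gives the first assertion.

Couple the processes from $z$ and $z+\zeta$ synchronously. By Lemma \ref{speed}, their mean distance at site $k$ and time $T$ is at most $C\Theta\vv\,\e^{-r_k/4}$. So Lemma \ref{lyap} and \eqref{L2} give $|P_Tf(z)-\nu_T(f)|\le C'w^{1/4}(\eta/\Theta)^\beta$, and likewise for $z'$. It remains to compare $\nu_T$ and $\nu_T'$. We couple them in three stages.

First, let $(Z,Z')$ be the synchronous coupling at time $T$, started from $(z+\zeta,z'+\zeta)$. Then $\E|Z_k-Z_k'|\le\Theta\eta\,\e^{-|k|}$.

Second, given $(Z,Z')$, draw their level-$r$ observations $(Y,Y')$ from a maximal coupling of the two Gaussian laws. Then
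\[
\PP(Y\ne Y')\le C'\sum_{k\in O_r}\frac{\E|Z_k-Z_k'|}{\sqrt{\sigma_k}}\le C'\Theta\eta\,\e^{-r/2}\sum_{|k|>\ell r}\e^{-|k|/2}\le C'\Theta\eta\,\e^{-r/2-\ell r^+/4}.
\]

Third, given all these variables, draw $(\tilde Z,\tilde Z')$ from a maximal coupling of $\nu_T^Y$ and $(\nu_T')^{Y'}$. Then $\tilde Z\sim\nu_T$ and $\tilde Z'\sim\nu_T'$. On $\{Y=Y'\}$, compare both conditional laws with $\mu^Y$. Pinsker's inequality and \eqref{Er} give
\[
\PP(\tilde Z\ne\tilde Z')\le\PP(Y\ne Y')+\sqrt{\cE_r(\nu_T)}+\sqrt{\cE_r(\nu_T')}\le C'\mathsf p.
\]
Here we used $\cE_r\le\e^{\alpha r}\Phi$, which holds because $\cE_r$ is nondecreasing.

The pair $(\tilde Z,Y)$ has the same law as $(Z,Y)$. Thus $\E|\tilde Z_k-Z_k|\le2\E|Y_k-Z_k|\le C\e^{(r-r_k)/2}$ for $k\in O_r$. For $k\notin O_r$ we have $r_k\le r$, and Lemma \ref{lyap} gives
\[
\E|\tilde Z_k-Z_k|\le C'\sqrt w\,\e^{|k|/(2L)}\le C'\sqrt w\,\e^{r/2-r_k/4}.
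\]
The same bounds hold for the primed variables. Hence $\E|\tilde Z_k-\tilde Z_k'|\le C'(\sqrt w\,\e^{r/2}+\Theta\eta)\e^{-r_k/4}$ for all $k$. Now \eqref{cp} follows from \eqref{L2} and
\[
|\nu_T(f)-\nu_T'(f)|\le\PP(\tilde Z\ne\tilde Z')^{1/2}\,\|f(\tilde Z)-f(\tilde Z')\|_{L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Let $[f]\le1$, and let $z,z'$ differ at a single site $o$. Translate $o$ to the origin and rescale $z$ by $\theta_o^{-1/2}$. The generator keeps the form \eqref{gen}, now with $\theta_0=1$. Since $\theta_o\in[\theta_-,\theta_+]$, the functions $\W_k$, the seminorm $[\,\cdot\,]$ and the constants in the assumptions change only by bounded factors. So all the constants above, and the parameters \eqref{par}, can be chosen uniformly in $o$. We may therefore assume $o=0$ and $\theta_0=1$.

Let $T$ be large and $\delta\le\delta_0:=\e^{-c_2T}$. We claim that, with $C'$ independent of $T$,
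\begin{equation}\label{goal}
|P_Tf(z)-P_Tf(z')|\le C'\Theta^{-\beta}\eta^\beta w^{1/4}.
\end{equation}

\noindent{\bf Case (i): $w\ge\Theta^{8\beta}$.} The synchronous coupling, Lemmas \ref{lyap} and \ref{speed}, and \eqref{L2} give, for any $w$ and all $t\ge0$,
\begin{equation}\label{sync}
|P_tf(z)-P_tf(z')|\le C'(\e^{C_0t}\eta)^\beta(\e^{-c_0t}w+1)^{1/4}.
\end{equation}
In the present case, $\e^{-c_0T}w+1\le2\Theta^{-8\beta}w$ by \eqref{par}. So \eqref{goal} holds.

\smallskip
\noindent{\bf Case (ii): $w<\Theta^{8\beta}$ and $\eta\le\Theta^{-3}$.} Choose $r$ by $\e^{r/2}=\Theta^2\eta$, so that $\e^{r/2}=\Theta^4\vv\le\Theta^{-1}$. Since $\e^{-c_1T}\le\Theta^{-20\alpha}$, Lemma \ref{couple} and \eqref{fast} give
\[
\e^{\alpha r}\big(\Phi(\nu_T)+\Phi(\nu_T')\big)\le C'\e^{\alpha r}\big(\e^{-c_1T}\vv^{-2\alpha}+w\big)\le C'\big(\Theta^{-12\alpha}+\Theta^{-2\alpha+8\beta}\big)\le C'\Theta^{-\alpha}.
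\]
Also $\Theta\eta\,\e^{-r/2}=\Theta^{-1}$. Hence $\sqrt{\mathsf p}\le C'\Theta^{-\alpha/4}\le C'\Theta^{-4\beta}$. As $\sqrt w\,\e^{r/2}+\Theta\eta\le2\Theta^3\eta$, the bound \eqref{cp} implies \eqref{goal}.

\smallskip
\noindent{\bf Case (iii): $w<\Theta^{8\beta}$ and $\eta>\Theta^{-3}$.} Now $\vv\ge\Theta^{-5}$. Applying \eqref{fast} on $[0,T/2]$, we get
\[
\Phi(\nu_{T/2})\le C'\big(\e^{-c_1T/2}\Theta^{10\alpha}+w\big)\le C'w.
\]
Then \eqref{slow} on $[T/2,T]$ and the choice of $\delta_0$ give $\Phi(\nu_T)\le C'\e^{-c_2T/2}w\le C'\Theta^{-22\beta}$. The same holds for $\nu_T'$. Choose $r$ by $\e^r=\Theta^{12/\ell}$. Then $\e^{\alpha r}\le\Theta^\beta$ and $\e^{-\ell r/4}=\Theta^{-3}$. Since $\eta\le\sqrt{2w}\le2\Theta$, we obtain $\mathsf p\le C'\Theta^{-10\beta}$. Finally, $\sqrt w\,\e^{r/2}\le\Theta^{10\beta}\le\Theta^4\eta$. So \eqref{cp} again implies \eqref{goal}.

\smallskip
By \eqref{goal}, we can fix $T$, depending only on the data, such that $[P_Tf]\le\frac12[f]$ for all $f$. This also fixes $\delta_0$. By \eqref{sync}, $[P_tf]\le C'\Theta^\beta[f]$ for $t\le T$. The semigroup property gives the first inequality in \eqref{contr}, and Kantorovich duality gives the second.
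\end{proof}

\begin{proof}[Proof of Theorem $\ref{inf}$]
All auxiliary parameters now depend only on the data.

\emph{Finite volume.} The semigroup $P_t^\Lambda$ is Feller by Lemma \ref{speed}. By Lemma \ref{lyap} and the Krylov--Bogoliubov theorem, it has an invariant probability measure $\pi_\Lambda$ with $\sup_k\pi_\Lambda(\W_k)\le C$. Let $f\in\mathcal F_A$, so that $[f]\le1$. If $z,z'$ differ only at $k$, then Theorem \ref{main} and Lemma \ref{speed} give
\[
|P_t^\Lambda f(z)-P_t^\Lambda f(z')|\le C\min\Big\{\e^{-ct},\ \e^{C_0t}\sum_{i\in A}\e^{-|k-i|}\Big\}\big(\W_k(z)+\W_k(z')\big)^{1/2}.
\]
A weighted geometric mean bounds the minimum by $\e^{-ct}\sum_{i\in A}\e^{-c|k-i|}$, with a smaller $c$. Moreover, $\W_k^{1/2}\le1+\sum_j\e^{-|j-k|/(2L)}|z_j|$. Changing one site at a time, we find for arbitrary $z,z'$ that
\[
|P_t^\Lambda f(z)-P_t^\Lambda f(z')|\le C\e^{-ct}\sum_{i\in A}\sum_k\e^{-c|k-i|}(1+|z_k|+|z_k'|).
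\]
Integrating $z'$ against $\pi_\Lambda$ proves \eqref{i1} in finite volume. In particular, $\pi_\Lambda$ is unique.

\emph{Infinite volume.} Let $z\in\mathcal X$ and $\Lambda\subset\Lambda'$. Run both systems with the same marks, starting from the restrictions of $z$. Then \eqref{gron} holds for $j\in\Lambda$, while $\eta_j(t)\le C\W_j(z)^{1/2}$ for $j\notin\Lambda$. Hence
\begin{equation}\label{cauchy}
\E|Z_k^\Lambda(t)-Z_k^{\Lambda'}(t)|\le C\e^{C_0t}\sum_{j\notin\Lambda}\e^{-|j-k|}\W_j(z)^{1/2}.
\end{equation}
So each coordinate converges in $L^1$ as $\Lambda\uparrow\Z^d$. The limit satisfies $\E|Z_k(t)|^2\le C\W_k(z)$, and thus lies in $\mathcal X$ almost surely. Let $P_t(z,\cdot)$ be its law.

For $f\in\mathcal F_A$, Lemma \ref{speed} shows that $P_tf$ is Lipschitz for the distance $\sum_j\e^{-|j|}|z_j-z_j'|$. By \eqref{cauchy}, $|P_t^\Lambda f-P_tf|\le C_{A,t}\sum_{j\notin\Lambda}\e^{-|j|}\W_j^{1/2}$. These two facts and the moment bounds let us pass to the limit in $P_{s+t}^\Lambda f=P_s^\Lambda P_t^\Lambda f$. So $P_t$ is a semigroup.

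We have $|\pi_\Lambda(f)-P_t^\Lambda f(0)|\le C|A|\e^{-ct}$ uniformly in $\Lambda$, and $P_t^\Lambda f(0)$ converges for each $t$. Hence $\pi_\Lambda$ converges locally to a probability measure $\pi$ with $\sup_k\pi(\W_k)\le C$; in particular $\pi(\mathcal X)=1$. Invariance passes to the limit by the same two facts, and \eqref{i1} passes to the limit directly. Uniqueness follows from \eqref{i1} by dominated convergence.

\emph{Correlations.} We may assume $R={\rm dist}(A,A')\ge6$ and, after subtracting constants, $|f|\le|A|$ and $|g|\le|A'|$. Let $\Lambda$ be the $R/3$-neighbourhood of $A\cup A'$. Under $P_t^\Lambda(0,\cdot)$, the functions $f$ and $g$ are independent. Applying \eqref{i1} and \eqref{cauchy} to $f$, $g$ and $fg/(|A|+|A'|)$ gives
\[
|\pi(fg)-\pi(f)\pi(g)|\le C(|A|+|A'|)^2\big(\e^{-ct}+\e^{C_0t-R/6}\big).
\]
The choice $t=R/(12C_0)$ proves \eqref{i2}.

\emph{Local equilibrium.} Compare the dynamics with the one having $\gamma=0$, constant rates $\inf J_k$ and collision law $\cM_{\theta_o}$ at every site. Enlarging $K$ at the outset if necessary, we may apply the above to it. Its finite-volume invariant measures are the Gibbs measures, so its steady state is $\mu_{\theta_o}$. Start both systems from $0$, use the same marks $(t,s)$, and couple the new velocities optimally. By Talagrand's inequality, the new velocities at site $k$ have mean distance at most $C\sqrt\delta\,(1+|k-o|)$. By the moment bounds, the differences in damping and rate contribute at most $C\delta$ per unit time. So \eqref{gron} holds with the extra integrand $C\sqrt\delta\,(1+|j-o|)$. Together with \eqref{i1}, this yields
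\[
|\pi(f)-\mu_{\theta_o}(f)|\le C\big(\e^{-ct}+\sqrt\delta\,\e^{Ct}\big)\sum_{i\in A}(1+|i-o|).
\]
Taking $t$ to be a small multiple of $\log(1/\delta)$ proves \eqref{i3}.
\end{proof}

\section{Sufficient conditions for the assumptions}\label{S5}

\begin{proposition}\label{suff}
Let $U_0,U_1$ be smooth with bounded derivatives of each order $\ge2$, and let $U_1$ be even. Then $({\bf H_0})$ and $({\bf H_1})$ hold in each of the following cases, where $a>0$ and $\psi\in C_b^\infty$.
\begin{itemize}
\item[(a)] $U_0$ is uniformly convex and $U_1$ is convex.
\item[(b)] $d=n=1$, $U_0(x)=ax^2/2+\psi(x)$, and $U_1(x)=bx^2/2$ with any $b>0$.
\item[(c)] $U_0(x)=a|x|^2/2+\psi(x)$, $x\cdot\nabla U_1(x)\ge-K(1+|x|)$, and $b=\|\nabla^2U_1\|_\infty$ satisfies
\[
(a-2db)\,\e^{-(\sup\psi-\inf\psi)/\theta_-}>2db.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Assumption $({\bf H_0})$ is immediate in each case. In case (a), $({\bf H_1})$ follows from (F1).

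For (b), we use the theorem of Menz and Nittka \cite{MN}. It gives an LSI, uniformly in the volume and the boundary values, for Hamiltonians $\sum_i\psi_i(x_i)+\frac12\sum_{i,j}M_{ij}x_ix_j$ on $\Z$. It suffices that the $\psi_i$ and $\psi_i'$ are uniformly bounded and that $M$ is symmetric, bounded, of finite range and strictly diagonally dominant. After rescaling $x$ by $\sqrt\theta$, our Hamiltonian has this form, with bounds uniform in $\theta\in[\theta_-,\theta_+]$.

For (c), the Holley--Stroock perturbation lemma \cite{BGL} and (F1) show that each single-site conditional law satisfies LSI$(1/(2\varrho))$, where $\varrho=\theta^{-1}(a-2db)\e^{-(\sup\psi-\inf\psi)/\theta}$. Each site interacts with $2d$ others through mixed Hessians of norm at most $b/\theta$. By \cite[Theorem 1]{OR}, the measure then satisfies LSI$(1/(2\varrho'))$ with $\varrho'=\varrho-2db/\theta$, which is bounded away from zero.
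\end{proof}

It remains to check the collisions in Example \ref{ex}. Write $\lfloor v\rceil=\sqrt{1+|v|^2}$. Then
\[
\Big|\frac{F(z)}{\lfloor v_k\rceil}-\frac{F(z')}{\lfloor v_k'\rceil}\Big|\le\frac{|F(z)-F(z')|}{\lfloor v_k\rceil}+\|F\|_\infty\frac{|v_k-v_k'|}{\lfloor v_k\rceil\lfloor v_k'\rceil},
\]
which gives $({\bf A_1})$ uniformly for small $\vv$. Fisher information and relative entropy are convex. Hence $({\bf A_2})$ holds uniformly, and $({\bf B}_\delta)$ holds with $\theta_k=\vartheta(k/N)$ and $\delta=C(\gamma+\vv+1/N)$.

\begin{thebibliography}{99}
\bibitem{An} H. C. Andersen, Molecular dynamics simulations at constant pressure and/or temperature, \emph{J. Chem. Phys.} {\bf 72} (1980).
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{BW} J. Bao and J. Wang, Exponential ergodicity for damping Hamiltonian dynamics with state-dependent and non-local collisions, arXiv:2204.01372.
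\bibitem{BBD} R. Bauerschmidt, T. Bodineau and B. Dagallier, Stochastic dynamics and the Polchinski equation: an introduction, \emph{Probab. Surv.} {\bf 21} (2024).
\bibitem{BLLO} F. Bonetto, J. L. Lebowitz, J. Lukkarinen and S. Olla, Heat conduction and entropy production in anharmonic crystals with self-consistent stochastic reservoirs, \emph{J. Stat. Phys.} {\bf 134} (2009).
\bibitem{BE} N. Bou-Rabee and A. Eberle, Couplings for Andersen dynamics, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 58} (2022).
\bibitem{BS} N. Bou-Rabee and J. M. Sanz-Serna, Randomized Hamiltonian Monte Carlo, \emph{Ann. Appl. Probab.} {\bf 27} (2017).
\bibitem{CE} Y. Chen and R. Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains, \emph{Proc. 63rd IEEE FOCS}, 2022.
\bibitem{CD} N. Crawford and W. De Roeck, Stability of the uniqueness regime for ferromagnetic Glauber dynamics under non-reversible perturbations, \emph{Ann. Henri Poincar\'e} {\bf 19} (2018).
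\bibitem{EL} W. E and D. Li, The Andersen thermostat in molecular dynamics, \emph{Comm. Pure Appl. Math.} {\bf 61} (2008).
\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, \emph{Probab. Theory Related Fields} {\bf 149} (2011).
\bibitem{Lu1} J. Lu, A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics, arXiv:2605.01933.
\bibitem{Lu2} J. Lu, Log-Sobolev inequalities for boundary-driven anharmonic chains, arXiv:2607.13953.
\bibitem{LW} J. Lu and L. Wang, On explicit $L^2$-convergence rate estimate for piecewise deterministic Markov processes in MCMC algorithms, \emph{Ann. Appl. Probab.} {\bf 32} (2022).
\bibitem{MN} G. Menz and R. Nittka, Decay of correlations in 1D lattice systems of continuous spins and long-range interaction, \emph{J. Stat. Phys.} {\bf 156} (2014).
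\bibitem{MW} P. Monmarch\'e and L. Wang, On the entropic convergence for piecewise deterministic samplers: speedup and obstruction, arXiv:2606.26086.
\bibitem{MRSCT} J. A. Monta\~n\`a-L\'opez, B. Roos, S. Stengele, \'A. Capel and R. Trivedi, Is rapid mixing stable?, arXiv:2609.36016.
\bibitem{OR} F. Otto and M. G. Reznikoff, A new criterion for the logarithmic Sobolev inequality and two applications, \emph{J. Funct. Anal.} {\bf 243} (2007).
\bibitem{Sch} K. Schuh, Global contractivity for Langevin dynamics with distribution-dependent forces and uniform in time propagation of chaos, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 60} (2024).
\bibitem{Vi} C. Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} {\bf 202} (2009).
\bibitem{Yo} N. Yoshida, The equivalence of the log-Sobolev inequality and a mixing condition for unbounded spin systems on the lattice, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 37} (2001).
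\bibitem{Ze} B. Zegarlinski, The strong decay to equilibrium for the stochastic dynamics of unbounded spin systems on a lattice, \emph{Comm. Math. Phys.} {\bf 175} (1996).
\end{thebibliography}

\end{document}
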